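# Markov Probing and Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knuth found the distribution of total displacement in linear probing by relating it to connected graphs. We solve the corresponding problem for a full table when collisions are resolved by an arbitrary irreducible Markov chain. The probability generating function is the normalized volume of an explicit polytope, and the mean is the expected maximum $W$ of certain linear forms in independent exponential variables. For uniform hash addresses and every doubly stochastic chain, reversible or not, the total displacement has asymptotically the same fluctuations and standardized moments as $W$, uniformly over all such chains. The Airy law of linear probing and the Gumbel law of coupon collecting are two cases of this theorem. We also find the expected cost of every such scheme within a constant factor. On a vertex-transitive graph of bounded degree, with $m$ vertices and diameter $\Delta$, it has order $m\log m+\sqrt m\,\Delta^2$.

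&nbsp;

Let $P$ be an irreducible stochastic matrix on $m\ge2$ cells, and let $\sigma$ be a probability distribution on those cells. *Markov probing* inserts items one at a time into a table that is initially empty. Each item follows its own independent trajectory $y_0,y_1,\ldots$ of the chain $P$, starting at a hash address with distribution $\sigma$, and it stays in the first empty cell that it meets. The number of steps it takes is its *displacement*. Linear probing is the case in which $P$ is a cyclic shift, and random probing is the case $P_{ij}=1/m$. If $P$ is the random walk on a graph, we get the parking problem on that graph.

The analysis of linear probing in [14] uses the fact that an empty cell cuts the table into independent pieces. A general chain has no such pieces, so there is no analogous recurrence. We shall see that the problem has an exact solution anyway.

Let $d_n$ be the total displacement of the first $n$ items, and let $d=d_m$ be the cost of filling the table. Let $H_{ij}$ be the expected time for the chain to reach $j$ from $i$, with $H_{jj}=0$, and put $h_j=\sum_i\sigma_iH_{ij}$. Our main character is the random variable
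$$W=\max_j\sum_i\xi_i\,(h_j-H_{ij}),$$
where $\xi_1,\ldots,\xi_m$ are independent exponential variables of mean 1. Theorem 1 evaluates $\mathrm E\,x^d$ and shows that $\mathrm E\,d=\mathrm E\,W$ for all $P$ and $\sigma$. Theorem 2, the principal result, says that when $P$ is doubly stochastic and $\sigma$ is uniform, the laws of $d$ and $W$ agree to within a vanishing fraction of a standard deviation. Its only other hypothesis is that $m\to\infty$. Theorems 3–5 draw the consequences.

Vectors are rows unless they are described as columns, and $|w|$ is the sum of the components of $w$. The vector and the matrix of all ones are $\mathbf 1$ and $J$. The letters $c$ and $C$ stand for positive constants that may change from line to line. In Sections 1–6 they are absolute.

**1. Generating functions.** Let $\tau_j$ be the first time $k\ge0$ with $y_k=j$, and put
$$f_{ij}(x)=\mathrm E\,(x^{\tau_j}\mid y_0=i).$$
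Call $x>0$ *admissible* if all these numbers are finite. Every $x\le1$ is admissible.

Suppose that the occupied cells form a proper subset $S$, and let $\tau$ be the first time that the trajectory is outside $S$. For admissible $x$, define
$$p_S(j)=\mathrm E\,x^\tau[y_\tau=j],\qquad w_S(j)=\mathrm E\sum_{k<\tau}x^k[y_k=j].$$
The vector $p_S$ vanishes on $S$, and $w_S$ vanishes off $S$. The Markov property gives
$$p_S+w_S=\sigma+x\,w_SP,\qquad\text{hence}\qquad |p_S|+(1-x)|w_S|=1.\tag{1.1}$$
Summing over the cells $j_1,\ldots,j_n$ that receive the successive items, we have
$$\mathrm E\,x^{d_n}=\sum_{j_1,\ldots,j_n}\ \prod_{k=1}^np_{S_k}(j_k),\qquad S_k=\{j_1,\ldots,j_{k-1}\}.\tag{1.2}$$

To evaluate this sum, regard cell $j$ as a vessel of capacity $\xi_j$. While the set of full vessels is $S$, let every other vessel $j$ fill at rate $p_S(j)$. Stop when $n$ vessels are full. Suppose that they become full in the order $j_1,\ldots,j_n$, after phases of lengths $t_1,\ldots,t_n$; ties have probability zero. The total time, the contents, and the *overflow* are
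$$T=\sum_kt_k,\qquad u=\sum_kt_k\,p_{S_k},\qquad w=\sum_kt_k\,w_{S_k}.$$
By (1.1) they satisfy the conservation law
$$u+w(I-xP)=T\sigma.\tag{1.3}$$

At the start of each phase, the unused capacities of the remaining vessels are independent exponential variables of mean 1, whatever has happened before. So the joint density of $(j_1,t_1,\ldots,j_n,t_n)$ is
$$\prod_{k=1}^np_{S_k}(j_k)\exp\bigl(-t_k|p_{S_k}|\bigr).$$
If we multiply by $e^{-(1-x)|w|}$, the $k$th exponential becomes $e^{-t_k}$, because of (1.1). Integration over the $t$'s then produces (1.2). Thus
$$\mathrm E\,x^{d_n}=\mathrm E\,e^{-(1-x)|w|}\qquad(1\le n\le m).\tag{1.4}$$
Notice that $w$ depends on $x$.

When $x=1$, the $t_k$ have mean 1 and are independent of the $j$'s, and $|w_S|$ is the expected displacement of an item inserted when $S$ is occupied. Hence
$$\mathrm E\,d_n=\mathrm E\,|w|\qquad\text{when }x=1.\tag{1.5}$$

**2. Solution for a full table.** From now on $n=m$. All vessels end up full, and the last one never overflows. Therefore
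$$\xi+w(I-xP)=T\sigma,\qquad\min_jw_j=0.\tag{2.1}$$
The order of filling has disappeared from these equations.

Let $0<x<1$. The matrix $I-xP$ takes the $j$th column of $f$ into a column whose only nonzero entry is $1-x\sum_kP_{jk}f_{kj}>0$, in position $j$. Multiplying (2.1) by the $j$th column of $f$, we find that $(\xi f)_j\le T(\sigma f)_j$, with equality when $w_j=0$. So
$$T=\max_j\frac{(\xi f)_j}{(\sigma f)_j}.$$
Also $|\xi|+(1-x)|w|=T$. The right side of (1.4) is therefore the integral of $e^{-T}$ over the positive orthant. Since $T$ is homogeneous of degree 1 in $\xi$, this integral is $\int_0^\infty e^{-t}t^m\,dt$ times the volume of $\{T\le1\}$.

Now let $x=1$, so that $T=|\xi|$. The matrix $I-P$ takes the $j$th column of $H$ into a column of ones, except that the mean return time $R_j$ is subtracted in position $j$. Hence (2.1) yields
$$|w|=\sum_i\xi_i(h_j-H_{ij})+R_jw_j\qquad\text{for all }j,$$
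and it follows that $|w|=W$. We have proved

**Theorem 1.** *For every irreducible $P$, every $\sigma$, and $0<x<1$,*
$$\mathrm E\,x^d=m!\ \operatorname{vol}\Bigl\{\xi\in\mathbf R_{\ge0}^m:\ \sum_i\xi_if_{ij}(x)\le\sum_i\sigma_if_{ij}(x)\ \text{ for all }j\Bigr\}.\tag{2.2}$$
*Furthermore $\mathrm E\,d=\mathrm E\,W$.*

For example, random probing has $W=m\max_j\xi_j-|\xi|$. Its mean is $m(\frac12+\cdots+\frac1m)$, as the coupon collector expects.

For linear probing, let $F_{m-1}(x)$ be the parking polynomial of [14], and write $[m]=1+x+\cdots+x^{m-1}$. Then $\mathrm E\,x^d=[m]F_{m-1}(x)/m^{m-1}$, and (2.2) becomes
$$F_{m-1}(x)=(m-1)!\,[m]^{m-1}\operatorname{vol}\Bigl\{\xi\ge0:\ \sum_{k=0}^{m-1}x^k\xi_{(j-k)\bmod m}\le1\ \text{ for all }j\Bigr\}.$$
In this case the volume enumerates connected graphs, by [14, (3.2)].

**3. Doubly stochastic schemes.** In the rest of the paper $\sigma$ is uniform and $P$ is doubly stochastic. This means that each individual probe is uniformly distributed. Put
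$$A_{ij}=h_j-H_{ij},\qquad X=\xi A,\qquad\text{so that}\quad W=\max_jX_j.$$
The columns of $A$ sum to zero. Since $R_j=m$, we have $(I-P)A=mI-J$. Irreducibility now shows that the row sums of $A$ are equal, hence zero, and that
$$A(I-P)=mI-J.\tag{3.1}$$
(The two sides have zero column sums, and they agree after multiplication on the left by $I-P$.) The columns of $A$ are distinct, so the maximum $W$ is almost surely attained at a unique index $j^*$. Also $W\ge0$, because $\sum_jX_j=0$.

We shall use the notation
$$a=\max_j\Bigl(\sum_iA_{ij}^2\Bigr)^{1/2},\quad L=\ln3m,\quad b=2aL,\quad M=\max_j|X_j|,\quad\mu=\mathrm E\,W,\quad v^2=\operatorname{Var}W.$$
Since $\Pr(\tau_j\le k)\le(k+1)/m$, we have $a\ge h_j\ge(m-1)/2$.

If $\sum y_i^2\le\frac14$, then $\mathrm E\exp\sum y_i(\xi_i-1)=\prod e^{-y_i}/(1-y_i)\le e^{1/4}$. Consequently, if $M'$ is the largest absolute value of $N$ forms $\sum y_i(\xi_i-1)$ whose coefficient vectors have length at most $\alpha$, then
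$$\mathrm E\,e^{M'/2\alpha}\le3N,\qquad\mathrm E\,M'\le2\alpha\ln3N.\tag{3.2}$$
In particular, Jensen's inequality gives
$$\mathrm E\,e^{sM/b}\le e^s\qquad(0\le s\le L).\tag{3.3}$$
A column of length $a$ has $\mathrm E\,X_j=0$, $\mathrm E\,X_j^2=a^2$, and $\mathrm E\,X_j^4\le9a^4$. Hölder's inequality gives $\mathrm E|X_j|\ge a/3$, so
$$a/6\le\mu\le b.\tag{3.4}$$

The negative entries of $A$ are much smaller than $a$:
$$A_{ij}\ge-CaL/\sqrt m.\tag{3.5}$$
To prove this, fix $j$, let $t=a/\sqrt m\ge\frac13$, and let $U=\{i:A_{ij}<-2t\}$. This set has at most $m/4$ elements. The vector $y=\mathbf 1_UA/m+2t\mathbf 1$ has all its components in $[t,3t]$, and (3.1) shows that
$$(yP)_k\le y_k-\tfrac34\le\bigl(1-\tfrac1{4t}\bigr)y_k\qquad\text{for }k\in U.$$
Iterating this inequality, we see that a trajectory from any given cell stays in $U$ through time $r$ with probability at most $3me^{-r/4t}$. Its mean exit time is therefore at most $1+4t(L+1)$. From outside $U$, the mean time to reach $j$ is at most $h_j+2t$. This proves (3.5).

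Next we show that the overflow depends only slightly on $x$. We have $H_{ij}=A_{jj}-A_{ij}\le2a$. Hence $\sum_kP_{ik}H_{kj}=H_{ij}-1\le(1-\frac1{2a})H_{ij}$ for $i\ne j$, and every $x\le1+\frac1{2a}$ is admissible. Write $\delta=1-x$, and multiply (2.1) on the right by $A$:
$$mw=|w|\mathbf 1-X-\delta\,wPA,\qquad\text{so}\qquad|w|=\max_j\,(X+\delta\,wPA)_j.\tag{3.6}$$
Let $\omega=\max_jw_j$. The components of $wP$ lie in $[0,\omega]$, so those of $wPA$ are at most $\sqrt m\,a\omega$ in absolute value. Comparing the largest and smallest components in (3.6), we get $m\omega\le2M+2|\delta|\sqrt m\,a\omega$. If $|\delta|a\le\sqrt m/4$, it follows that $\omega\le4M/m$ and
$$\bigl||w|-W\bigr|\le4|\delta|\,aM/\sqrt m.\tag{3.7}$$

We can now let $\delta\downarrow0$ in (3.6), obtaining $|w|=W-\frac\delta m(XPA)_{j^*}+o(\delta)$. The terms of order $\delta^2$ in (1.4) give an exact second moment,
$$\mathrm E\,d(d-1)=\mathrm E\Bigl(W^2+\frac2m(XPA)_{j^*}\Bigr),\tag{3.8}$$
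where (3.7) justifies passage to the limit.

For later use, set $x=e^z$ in (1.4) and (3.7). If $m$ is large and $-L^2\le az\le\frac14$, we obtain
$$\mathrm E\,e^{zd}=\mathrm E\,e^{zW+\Theta},\qquad|\Theta|\le Cz^2aM/\sqrt m.\tag{3.9}$$
Here $zW+\Theta=-\delta|w|$, which is nonpositive when $z\le0$.

**4. A lower bound for the variance.** Formula (3.9) will describe the fluctuations of $d$ only if $v$ is not too small compared with $a$. This needs proof, because a maximum of linear forms can be very concentrated. For instance, the standard deviation of $\max_j(1-\xi_j)$ is $1/m$. Inequality (3.5) is what rules out such behavior.

Let $V_j=\sum_i\xi_iA_{ij}^2$, and fix $t>0$. From each positive point $\xi$ with $W=t$ and unique maximizing index $j$, draw the segment
$$\xi_i'=\xi_i(1+\lambda A_{ij}),\qquad0<\lambda\le\frac1{2a+t}.$$
These segments lie in the positive orthant, and they are disjoint. For if $\xi'$ also arises from a point $\eta$, with index $k$ and parameter $\kappa$, then
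$$\sum_i\frac{\xi_i'(\eta_i-\xi_i)^2}{\xi_i\eta_i}=\sum_i(\eta_i-\xi_i)(\lambda A_{ij}-\kappa A_{ik})=\lambda\bigl((\eta A)_j-t\bigr)+\kappa\bigl((\xi A)_k-t\bigr)\le0.$$
This forces $\eta=\xi$, hence $k=j$ and $\kappa=\lambda$.

Let $\nu_t$ be the measure on the hyperplane $X_j=t$ for which $d\xi=d\nu_t\,dt$. The Jacobian of $(\xi,\lambda)\mapsto\xi'$, with respect to $d\nu_t\,d\lambda$, is
$$\prod_i(1+\lambda A_{ij})\ \sum_i\frac{\xi_iA_{ij}^2}{1+\lambda A_{ij}}\ \ge\ \tfrac23\,e^{-1/4}\,V_j.$$
We have used $\sum_iA_{ij}=0$ and the inequality $\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$. Moreover $|\xi'|=|\xi|+\lambda t\le|\xi|+1$. The union of the segments has probability at most 1, so
$$\sum_j\int_{W=t,\ j^*=j}V_j\,e^{-|\xi|}\,d\nu_t\le6(2a+t).$$
Integrating over $t$, we have for every interval $\mathcal I\subset(0,\infty)$
$$\mathrm E\bigl(V_{j^*}[W\in\mathcal I]\bigr)\le\int_{\mathcal I}6(2a+t)\,dt.\tag{4.1}$$

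It remains to show that $V_{j^*}$ is seldom small. Take $\lambda=8L/\mu$ and $y_i=\lambda A_{ij}$. For large $m$ we have $y_i\ge-1$, by (3.4) and (3.5). Hence $1-y_i+y_i^2\ge e^{-y_i}$, and
$$\mathrm E\exp(\lambda X_j-\lambda^2V_j)=\prod_i\frac1{1-y_i+y_i^2}\le1.$$
Except on an event of probability at most $me^{-2L}<\frac14$, we therefore have $\lambda X_j-\lambda^2V_j\le2L$ for all $j$. In that case $W\ge\mu/2$ implies $V_{j^*}\ge\mu^2/32L$.

Suppose $v\le\mu/4$, and let $\mathcal I=[\mu-2v,\mu+2v]$. Chebyshev's inequality gives $\Pr(W\in\mathcal I)\ge\frac34$. So the left side of (4.1) is at least $\mu^2/64L$, while the right side is at most $Cv\mu$. Whether or not $v\le\mu/4$, we have the first half of
$$c\mu/L\le v\le2a\qquad(m\text{ large}).\tag{4.2}$$
The second half is the Poincaré inequality $\operatorname{Var}\Phi(\xi)\le4\,\mathrm E\|\nabla\Phi(\xi)\|^2$, which holds for Lipschitz functions of independent exponential variables [3].

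**5. Fluctuations and higher moments.** Consider first the function
$$\varphi(z)=\mathrm E\,e^{zd/b}-\mathrm E\,e^{zW/b}.$$
By (3.3) and (3.9), it is $O(m^{-1/2})$ on the real interval $[-1,1]$. Both expectations are bounded at $z=1$, and $d$ and $W$ are nonnegative, so the Taylor coefficients of $\varphi$ are uniformly bounded. The Taylor polynomial of degree $N=\lceil L\rceil$ is therefore $O(m^{-1/2}+2^{-N})=O(m^{-1/2})$ on $[-\frac12,\frac12]$.

By Markov's inequality for polynomials, each differentiation multiplies this bound by at most $2N^2$. Hence, for fixed $k$,
$$\mathrm E\,d^k-\mathrm E\,W^k=b^k\varphi^{(k)}(0)=O_k\bigl(b^kL^{2k}/\sqrt m\bigr).\tag{5.1}$$
The same bound holds for moments about $\mu$, because $\mu\le b$. By (3.4) and (4.2) we also have $b\le CvL^2$.

Now let $\tilde d=(d-\mu)/v$ and $\tilde W=(W-\mu)/v$. For $0<s\le\frac14$, inequality (4.2) allows us to take $z=-s/v$ in (3.9). Multiply that equation by $e^{s\mu/v}$. On the event $M\le bL$ we have $\Theta=O(L^4/\sqrt m)$. The complementary event has probability at most $e^{L-L^2}$, and the integrand, with or without $\Theta$, never exceeds $e^{s\mu/v}\le e^{CL}$. Thus
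$$\mathrm E\,e^{-s\tilde d}=\bigl(1+o(1)\bigr)\,\mathrm E\,e^{-s\tilde W}+o(1).\tag{5.2}$$

These transforms are bounded. Indeed $W$ is a convex function of $\xi$, so $\Pr(\tilde W\le t)$ is log-concave in $t$, by Prékopa's theorem that marginals of log-concave functions are log-concave [22]. This probability is at most $\frac14$ at $t=-2$ and at least $\frac34$ at $t=2$. Hence $\Pr(\tilde W\le-2-4r)\le3^{-r}$ for $r\ge0$, and $\mathrm E\,e^{-\tilde W/4}\le C$. The same is then true of $\tilde d$.

Take any sequence of schemes with $m\to\infty$. The variables $\tilde d$ and $\tilde W$ have mean zero and bounded variance, so every subsequence has a further subsequence along which both converge in law. By (5.2) and uniform integrability, the two limits have the same finite Laplace transform for $0<s<\frac14$. They are therefore equal. If we realize $d$ and $W$ as nondecreasing functions of one uniform random variable, it follows that $\tilde d-\tilde W\to0$ in probability. This completes the proof of the main result.

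**Theorem 2.** *Let $P$ be any irreducible doubly stochastic matrix on $m$ cells, and let the hash addresses be uniform. Let $\mu$ and $v^2$ be the mean and variance of $W$. Then $\mathrm E\,d=\mu$, and the following statements hold uniformly in $P$ as $m\to\infty$.*

*(a) The variables $d$ and $W$ can be coupled so that $(d-W)/v\to0$ in probability.*

*(b) For every fixed $k$,*
$$\mathrm E\Bigl(\frac{d-\mu}v\Bigr)^k=\mathrm E\Bigl(\frac{W-\mu}v\Bigr)^k+O_k\Bigl(\frac{(\log m)^{4k}}{\sqrt m}\Bigr).$$

*(c) The standard deviation of $d$ is at least $c\,\mathrm E\,d/\log m$.*

Part (c) comes from (b) and (4.2). It says that, apart from a constant factor, no scheme has a more concentrated cost than random probing.

The hypotheses cannot simply be dropped. If linear probing hashes every item to the same cell, then $d$ is constant and $W$ is not.

**6. Clusters and coupons.** A table can be expensive to fill because some regions receive too many items, or because the last few empty cells are hard to find. We shall show that these two effects account for the whole cost, up to a constant factor. Let $g$ be a vector of independent standard normal variables, put $Y=gA$, and let $h_{(1)}\ge h_{(2)}\ge\cdots$ be the numbers $h_j$ in decreasing order. The two effects are measured by
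$$G=\mathrm E\max_jY_j,\qquad K=\max_r\,h_{(r)}\ln(r+1).$$

We need three theorems from Talagrand's book [25, Chapters 2 and 5]. For a finite set $\mathcal T\subset\mathbf R^m$, let
$$\gamma_2=\inf\max_{t\in\mathcal T}\sum_{k\ge0}2^{k/2}\operatorname{dist}_2(t,\mathcal T_k),\qquad\gamma_1=\inf\max_{t\in\mathcal T}\sum_{k\ge0}2^k\operatorname{dist}_\infty(t,\mathcal T_k).$$
The infima are over subsets $\mathcal T_k\subset\mathcal T$ with at most $2^{2^k}$ points, $\mathcal T_0$ being a single point. If the $\epsilon_i$ are independent random signs, the theorems state that
$$\mathrm E\max_t\sum t_ig_i\asymp\gamma_2,\qquad\mathrm E\max_t\sum t_i(\xi_i-1)\le C(\gamma_2+\gamma_1),\qquad\gamma_2\le C\Bigl(\mathrm E\max_t\sum t_i\epsilon_i+\gamma_1\Bigr).\tag{6.1}$$

Let $\mathcal T$ consist of the columns of $A$ and the zero vector. Adjoining zero does not change any maximum, since the columns add up to zero. Take $\mathcal T_0=\{0\}$, and let $\mathcal T_k$ consist of zero and the $2^{2^k}-1$ columns with largest $h_j$. We have $A_{ij}\le h_j$ and the lower bound (3.5), so
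$$\gamma_1\le C(K+aL^2/\sqrt m)\le C(K+a).$$
Since $G\ge a/\sqrt{2\pi}$, it follows from (6.1) that $\mu\le C(G+K)$.

For the converse, take the $r\ge2$ cells with largest $h_j$, and let $j$ be the one among them with largest $\xi_j$. Given $j$, the mean of $\xi_j-1$ is $\rho=\frac12+\cdots+\frac1r$. The mean of $\xi_i-1$ is $-\rho/(r-1)$ for the other $r-1$ cells, and zero for the rest. Thus
$$\mu\ge\mathrm E\,X_j\ge\rho\,\bigl(h_{(r)}-a/\sqrt{r-1}\,\bigr).$$
Together with $h_{(1)}\le a\le6\mu$, this gives $K\le C\mu$.

Finally, let $\epsilon_i$ be the sign of $\xi_i-\ln2$. Then $\mathrm E(\xi_i-1\mid\epsilon_i)=\epsilon_i\ln2$, and Jensen's inequality gives $\mathrm E\max_j(\epsilon A)_j\le\mu/\ln2$. So (6.1) implies $G\le C\mu$.

When the first effect dominates, $X$ can be replaced by $Y$ in the distribution as well. Let $\hat H=\max H_{ij}$, so that $|A_{ij}|\le\hat H$. We use the interpolation method of [6]. If $|\phi'|\le1$ and $|\phi''|\le\lambda$, the function $\Phi(z)=\phi(\lambda^{-1}\ln\sum e^{\lambda z_j})$ satisfies $\sum_{j,k}|\partial_{jk}\Phi|\le3\lambda$. Put $Z=\sqrt t\,X+\sqrt{1-t}\,Y$. Gaussian integration by parts and the identity $\mathrm E(\xi_i-1)F(\xi)=\mathrm E\,\xi_i\,\partial_iF(\xi)$ give
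$$\frac d{dt}\,\mathrm E\,\Phi(Z)=\frac12\sum_{j,k}\mathrm E\Bigl(\partial_{jk}\Phi(Z)\sum_i(\xi_i-1)A_{ij}A_{ik}\Bigr).$$
By (3.2), this is $O(\lambda L\hat Ha)$. Smoothing the maximum, and smoothing an arbitrary 1-Lipschitz test function, costs $O(L/\lambda)$. The choice $\lambda=(\hat Ha)^{-1/2}$ finishes the proof of

**Theorem 3.** *For every irreducible doubly stochastic $P$, with uniform hash addresses,*
$$c\,(G+K)\le\mathrm E\,d\le C\,(G+K).$$
*The $L^1$ Wasserstein distance between $W$ and $\max_jY_j$ is $O\bigl(L\sqrt{\hat Ha}\bigr)$. In particular, if $m\to\infty$ and $\hat H\log^2m=o(a)$, then $d/a$ and $\max_jY_j/a$ have the same limit laws.*

**7. Application to random increments.** Let the cells be $(\mathbf Z/N\mathbf Z)^D$, with $D$ fixed and $m=N^D$. Let each step add an independent copy of a random vector $\beta\in\mathbf Z^D$ whose support generates $\mathbf Z^D$. Write $e(t)=\exp(2\pi\mathrm it)$ and $\chi(\theta)=\mathrm E\,e(-\theta\cdot\beta)$. Assume that
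$$1-\chi(\theta)\sim\psi(\theta)\qquad\text{as }\theta\to0,\tag{7.1}$$
where $\psi$ is continuous, nonzero away from the origin, and positively homogeneous of degree $\alpha>D/2$. Constants in this section may depend on the law of $\beta$. We have $|1-\chi(\theta)|\ge c\|\theta\|^\alpha$ on $[-\frac12,\frac12]^D$.

Equation (3.1) is solved by the Fourier series
$$X_j=\sum_{k\ne0}\frac{\hat\xi(k)\,e(k\cdot j/N)}{1-\chi(k/N)},\qquad\hat\xi(k)=\sum_j\xi_j\,e(-k\cdot j/N),$$
where $k$ runs through the integer points of $(-N/2,N/2]^D$. Divide by $N^{\alpha+D/2}$, and replace $j/N$ by a point $u$ of the continuous torus. By the central limit theorem, any finite set of terms converges jointly in law to $\zeta_ke(k\cdot u)/\psi(k)$, where the $\zeta_k$ are the Fourier coefficients of real white noise.

The terms with $R\le\|k\|_\infty<2R$ form a trigonometric polynomial in $u$. By Bernstein's inequality, its largest modulus is at most twice its largest modulus on a grid of $O(R^D)$ points. At each point it is a linear form in the $\xi_j-1$, whose coefficient vector has length $O(R^{D/2-\alpha})$ by Parseval's identity. So (3.2) bounds its expected largest modulus by $O(R^{D/2-\alpha}\log2R)$, uniformly in $N$.

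This bound is summable over $R=1,2,4,\ldots$, and it holds for the Gaussian series too. Hence $W/N^{\alpha+D/2}$ converges in law and has bounded mean. Since $v\le2a\le12\mu$, Theorem 2 transfers the limit to $d$.

**Theorem 4.** *Under assumption (7.1),*
$$\frac d{N^{\alpha+D/2}}\ \longrightarrow\ \max_u\sum_{k\in\mathbf Z^D\setminus\{0\}}\frac{\zeta_k\,e(k\cdot u)}{\psi(k)}\qquad\text{in law.}$$

Suppose, for example, that $D=1$ and that $\beta$ has a finite mean $\kappa\ne0$. Then $\psi(k)=2\pi\mathrm i\kappa k$, and the series is $1/\kappa$ times a Brownian bridge minus its average. By Vervaat's theorem [27], a bridge that is cyclically shifted to start at its minimum becomes a Brownian excursion. Using also the symmetry of the bridge, we conclude that $|\kappa|\,d/m^{3/2}$ converges to the area under the excursion. Thus the Airy law of linear probing holds for all such increments, with no assumption on their higher moments.

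The simple random walk has $\alpha=2$. Its normalizations in dimensions 1, 2, 3 are $m^{5/2}$, $m^{3/2}$, $m^{7/6}$.

**8. Application to transitive graphs.** Finally, let $P$ be the simple random walk on a connected vertex-transitive graph with $m$ vertices and diameter $\Delta$. Constants may now depend on the degree. The matrix $A$ is symmetric and positive semidefinite, and all the $h_j$ have a common value $h$.

**Theorem 5.** *On vertex-transitive graphs of bounded degree,*
$$\mathrm E\,d\asymp m\log m+\sqrt m\,\Delta^2.\tag{8.1}$$
*If $\Delta/(m^{1/4}\log m)\to\infty$, then $d/(\sqrt m\,\Delta^2)$ has the same limit laws as $\max_jY_j/(\sqrt m\,\Delta^2)$. If $\Delta\le m^{1/4-\eta}$ for a fixed $\eta>0$, then as $m\to\infty$*
$$\Pr\bigl(d\le h(\ln m\Lambda+y)\bigr)\to\exp(-e^{-y}),\qquad\text{where}\quad\Lambda=\prod_{i\ne j}\frac h{H_{ij}}.\tag{8.2}$$
*Here $j$ is any fixed vertex; in this range $h\asymp m$ and $\Lambda\asymp1$.*

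Let $B(r)$ be the number of vertices in a ball of radius $r$. Tessera and Tointon [26, Corollary 1.5] proved that for each positive integer $D$ there is a $C$ with the following property. If $r\ge C$ and $B(r)\le r^{D+1}/C$, then $B(R)\le C(R/r)^DB(r)$ for all $R\ge r$. Taking $R=\Delta$, we get
$$m/B(r)\le C\bigl(m/r^{D+1}+(\Delta/r)^D\bigr)\qquad\text{for }0<r=O(\Delta).\tag{8.3}$$

For $r=\frac12,1,2,4,\ldots$, let $\Pi_r$ be the spectral projection of $I-P$ for the interval $(1/4r^2,\,1/r^2]$, and let $n_r$ be its rank. Then $A=\sum_rA\Pi_r$. Let $U$ be either $\Pi_r$ or $A\Pi_r$, with columns $U_j$. Transitivity gives
$$\sum_kP_{jk}\|U_j-U_k\|^2=\frac2m\operatorname{tr}U(I-P)U\le\frac2{r^2}\|U_j\|^2,$$
and consequently
$$\|U_j-U_k\|\le C\,\|U_j\|\operatorname{dist}(j,k)/r.\tag{8.4}$$
For $U=\Pi_r$, the entries $U_{jk}=\langle U_j,U_k\rangle$ are therefore at least $n_r/2m$ when $\operatorname{dist}(j,k)\le cr$. But $\sum_kU_{jk}^2=n_r/m$ and $\sum_kU_{jk}=0$. Hence
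$$n_r\le4m/B(cr),\qquad\text{and}\qquad n_r=0\ \text{ unless }\ cr<\Delta.\tag{8.5}$$

Use (8.3) with $D=3$. The columns of $A\Pi_r$ have length at most $4r^2\sqrt{mn_r}$. When $r\le m/\Delta^3$, this is $O(m)$. There are $O(L)$ such mutually orthogonal terms, so their sum has columns of length $O(m\sqrt L)$, and it contributes $O(mL)$ to $G$.

For larger $r$, the column length is $O(\sqrt m\,\Delta^2\sqrt{r/\Delta})$. The graph can then be covered by $C\varepsilon^{-4}(\Delta/r)^3$ balls of radius $\varepsilon r$, for $0<\varepsilon\le1$. By (8.4) and Dudley's entropy bound [25, Chapter 2], such a term contributes
$$O\Bigl(\sqrt m\,\Delta^2\sqrt{(r/\Delta)\ln(C\Delta/r)}\Bigr)$$
to $G$. Summing over $r$, we get $G=O(mL+\sqrt m\,\Delta^2)$. Similarly
$$h=\frac{\operatorname{tr}A}m\le\sum_r4r^2n_r\le Cm+C\sum_rr^2\min\bigl(m,(\Delta/r)^3\bigr)=O(m+m^{1/3}\Delta^2).$$
Since $K=h\ln(m+1)$, Theorem 3 gives the upper bound in (8.1).

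For the lower bound we have $K\ge cmL$, which suffices if $\Delta^4\le m$. Otherwise $B(\Delta/4)\ge cm$ by (8.3), so the distance from a fixed vertex has variance at least $c\Delta^2$. This test function shows that $I-P$ has a nonzero eigenvalue of size $O(\Delta^{-2})$. Hence $a\ge c\sqrt m\,\Delta^2$, and (3.4) completes the proof of (8.1). The assertion about $Y$ follows from Theorem 3, because $\hat H\le2h$.

Now suppose $\Delta\le m^{1/4-\eta}$, and let constants depend on $\eta$ as well. Then $m\ge\Delta^{4+\eta}$, and (8.3) with $D=4$ gives $n_r\le Cmr^{-4-\eta}$. In the formula
$$A=m\int_0^\infty\bigl(e^{-t(I-P)}-J/m\bigr)\,dt,$$
each column of the integrand has $\ell^1$ norm at most 2, and squared $\ell^2$ norm $O((1+t)^{-2-\eta/2})$. By Hölder's inequality its $\ell^p$ norm is integrable, for some fixed $p<2$. So $h\asymp a\asymp m$, and the numbers $q_{ij}=A_{ij}/h=1-H_{ij}/h$ satisfy
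$$q_{jj}=1,\qquad\sum_iq_{ij}=0,\qquad\sum_i|q_{ij}|^p\le C,\qquad|q_{ij}|\le1-c_0\quad(i\ne j),\tag{8.6}$$
for a constant $c_0>0$ and all large $m$. The last inequality uses (3.5) and the bound $2H_{ij}=H_{ij}+H_{ji}\ge R_j=m$.

We shall repeatedly use one observation: $\mathrm E\exp\sum y_i\xi_i=\prod(1-y_i)^{-1}$ is bounded above and below whenever $\sum y_i$ and $\sum y_i^2$ are bounded and $\max y_i\le1-c$. For example, $\Lambda\asymp1$.

Put $Z_j=X_j/h$ and $u=\ln m\Lambda+y$. We compute the binomial moments of the number of $j$ with $Z_j>u$. Call $j$ and $k$ *close* if $\rho_{jk}=\sum_i|q_{ij}q_{ik}|$ exceeds $L^{-2}$. By (8.6), we have $\rho_{jk}\le C\varepsilon^{1-p/2}$ unless some $i$ has both $|q_{ij}|>\varepsilon$ and $|q_{ik}|>\varepsilon$. The exception applies to only $O(\varepsilon^{-2p})$ values of $k$. Thus every vertex is close to at most $L^{O(1)}$ others.

Fix $\ell$, and let $S$ be a set of $\ell$ vertices. Suppose first that closeness divides $S$ into $s<\ell$ connected classes. Choose representatives $j_1,\ldots,j_s$, numbered so that the class of $j_1$ contains another vertex $k$, and let
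$$\Phi=\frac{Z_{j_1}+Z_k}{2-c_0}+Z_{j_2}+\cdots+Z_{j_s}.$$
For each $i$, values $|q_{ij}|>1/L$ occur in at most one class. Hence every coefficient of $\Phi$ is at most $1+O(1/L)$, and $\mathrm E\,e^{(1-\varepsilon)\Phi}$ is bounded for fixed small $\varepsilon>0$. If $Z_j>u$ throughout $S$, then $\Phi>(s+c_0/2)u$. This has probability $O(m^{-s-c_0/4})$. There are only $m^sL^{O(1)}$ such sets, so their total contribution tends to zero.

The other sets, about $m^\ell/\ell!$ in number, have no two close elements. For such a set, put $Z_j'=\sum_{i\notin S}q_{ij}\xi_i$. Outside an event of probability $o(m^{-\ell})$, all $\xi_i$ with $i\in S$ are at most $(\ell+1)L$. Since $|q_{ij}|\le\rho_{ij}$, we then have $Z_j=\xi_j+Z_j'+O(1/L)$ for $j\in S$. Up to $o(m^{-\ell})$, the probability that $Z_j>u$ throughout $S$ therefore lies between two values of
$$\mathrm E\prod_{j\in S}\min\bigl(1,e^{Z_j'-u'}\bigr),\qquad u'=u+O(1/L).$$
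For $i\notin S$ we have $\sum_{j\in S}q_{ij}\le1-c_0/2$. So if we replace each minimum by its second argument, the error is at most
$$e^{-\ell u'}\sum_{k\in S}\mathrm E\exp\Bigl(\sum_{j\in S}Z_j'+\frac{c_0}4(Z_k'-u')\Bigr)=o(m^{-\ell}).$$
What remains is
$$e^{-\ell u'}\prod_{i\notin S}\Bigl(1-\sum_{j\in S}q_{ij}\Bigr)^{-1}=e^{-\ell u'}\Lambda^\ell\exp O\Bigl(\sum_{j\ne k\in S}\rho_{jk}\Bigr)\sim\frac{e^{-\ell y}}{m^\ell}.$$
The $\ell$th binomial moment thus tends to $e^{-\ell y}/\ell!$, and the number of exceedances is asymptotically Poisson with mean $e^{-y}$. This proves (8.2) with $W$ in place of $d$. Since $v\le2a=O(h)$, Theorem 2 completes the proof.

**9. Related work.** The moments of total displacement in linear probing were found by Knuth [14] and by Flajolet, Poblete, and Viola [11], who also proved the Airy law. Janson [13] and Chassaing and Louchard [5] described the transition from sparse tables to full ones. Marckert and Varin [19] have studied the costs of more general parking rules on a circle. The Gumbel law for coupon collecting is due to Erdős and Rényi [10].

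For a general chain, the insertion process is the growth model of Diaconis and Fulton [8], also called internal diffusion-limited aggregation. Damron, Gravner, Junge, Lyu, and Sivakoff [7] studied parking on infinite transitive graphs. The work closest to ours is that of Bou-Rabee and Panagiotis [4]. On $\mathbf Z^D$, they showed that the mean number of visits to a site in critical parking is comparable to that of the divisible sandpile of Levine and Peres [17], plus a logarithm. They also obtained scaling limits for $D\le3$. The two terms of Theorem 3, and the critical role of dimension four, have their counterparts there. The present results are exact identities and laws of fluctuation for finite chains, and Theorems 1–3 need no geometric hypothesis.

Several of the ideas used above have earlier sources. The vessels of Section 1 form a divisible sandpile with random capacities and a leak. Exponential thresholds are the basis of Sellke's construction for epidemics [23], and Chan, Hughes, and Paterson [12] related diffusion-limited aggregation to flow in a medium with exponentially distributed capacities. A maximum of differences of hitting times is the formula of Lovász and Winkler [18] for the cost of an optimal stopping rule. The field $Y$ is the bi-Laplacian field that Levine, Murugan, Peres, and Ugurcan [16] found in the Gaussian divisible sandpile. The disjoint segments of Section 4 are an exponential counterpart of the normal rays in Nazarov's bound for Gaussian perimeter [21].

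Volumes have appeared in one-dimensional parking in the work of Stanley and Pitman [24] and of Nadeau and Tewari [20]. Konvalinka and Pak [15] expressed the enumerator of connected graphs as a volume. Theorems 3 and 5 may be compared with results on the cover time of a single reversible walk, by Ding, Lee, and Peres [9], by Belius [1], and by Berestycki, Hermon, and Teyssier [2]. The last of these papers also relies on the structure theory of Tessera and Tointon.

**10. Concluding remarks.** Identity (1.4) holds at every load, but our closed formulas and limit theorems concern full tables. When $n<m$, the set of full vessels does not drop out of (1.3), and the linear equations (2.1) give way to an obstacle problem. Quadratic probing and double hashing are not covered, because their next probe depends on more than the current cell.

Theorem 5 does not identify the limit law when $\Delta$ is near $m^{1/4}$. Theorem 2 still applies in that range, so the remaining question there concerns only the maximum of the explicit field $\xi A$.

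&nbsp;

**References**

[1] David Belius, "Gumbel fluctuations for cover times in the discrete torus," arXiv:1202.0190.

[2] Nathanaël Berestycki, Jonathan Hermon, and Lucas Teyssier, "On the universality of fluctuations for the cover time," arXiv:2202.02255.

[3] S. Bobkov and M. Ledoux, "Poincaré's inequalities and Talagrand's concentration phenomenon for the exponential distribution," *Probability Theory and Related Fields* **107** (1997), 383–400.

[4] Ahmed Bou-Rabee and Christoforos Panagiotis, "Sharpness and critical scaling of parking," arXiv:2609.02820.

[5] P. Chassaing and G. Louchard, "Phase transition for parking blocks, Brownian excursion and coalescence," *Random Structures and Algorithms* **21** (2002), 76–119.

[6] Victor Chernozhukov, Denis Chetverikov, and Kengo Kato, "Comparison and anti-concentration bounds for maxima of Gaussian random vectors," *Probability Theory and Related Fields* **162** (2015), 47–70.

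[7] Michael Damron, Janko Gravner, Matthew Junge, Hanbaek Lyu, and David Sivakoff, "Parking on transitive unimodular graphs," *Annals of Applied Probability* **29** (2019), 2089–2113.

[8] P. Diaconis and W. Fulton, "A growth model, a game, an algebra, Lagrange inversion, and characteristic classes," *Rendiconti del Seminario Matematico, Università e Politecnico di Torino* **49** (1991), 95–119.

[9] Jian Ding, James R. Lee, and Yuval Peres, "Cover times, blanket times, and majorizing measures," *Annals of Mathematics* **175** (2012), 1409–1471.

[10] P. Erdős and A. Rényi, "On a classical problem of probability theory," *Magyar Tudományos Akadémia Matematikai Kutató Intézetének Közleményei* **6** (1961), 215–220.

[11] P. Flajolet, P. Poblete, and A. Viola, "On the analysis of linear probing hashing," *Algorithmica* **22** (1998), 490–515.

[12] D. Y. C. Chan, B. D. Hughes, and L. Paterson, "Fluctuations, viscous fingering, and diffusion-limited aggregation," *Physical Review A* **34** (1986), 4079–4082.

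[13] Svante Janson, "Asymptotic distribution for the cost of linear probing hashing," *Random Structures and Algorithms* **19** (2001), 438–471.

[14] Donald E. Knuth, "Linear probing and graphs," *Algorithmica* **22** (1998), 561–568.

[15] Matjaž Konvalinka and Igor Pak, "Triangulations of Cayley and Tutte polytopes," *Advances in Mathematics* **245** (2013), 1–33.

[16] Lionel Levine, Mathav Murugan, Yuval Peres, and Baris Evren Ugurcan, "The divisible sandpile at critical density," *Annales Henri Poincaré* **17** (2016), 1677–1711.

[17] Lionel Levine and Yuval Peres, "Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile," *Potential Analysis* **30** (2009), 1–27.

[18] László Lovász and Peter Winkler, "Efficient stopping rules for Markov chains," *Proceedings of the 27th ACM Symposium on Theory of Computing* (1995), 76–82.

[19] Jean-François Marckert and Zoé Varin, "Dispersion models on a circle: universal properties and asymptotic results," arXiv:2507.00737.

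[20] Philippe Nadeau and Vasu Tewari, "Remixed Eulerian numbers," arXiv:2208.04128.

[21] Fedor Nazarov, "On the maximal perimeter of a convex set in $\mathbf R^n$ with respect to a Gaussian measure," *Lecture Notes in Mathematics* **1807** (2003), 169–187.

[22] András Prékopa, "On logarithmic concave measures and functions," *Acta Scientiarum Mathematicarum* **34** (1973), 335–343.

[23] Thomas Sellke, "On the asymptotic distribution of the size of a stochastic epidemic," *Journal of Applied Probability* **20** (1983), 390–394.

[24] Richard P. Stanley and Jim Pitman, "A polytope related to empirical distributions, plane trees, parking functions, and the associahedron," *Discrete and Computational Geometry* **27** (2002), 603–634.

[25] Michel Talagrand, *Upper and Lower Bounds for Stochastic Processes* (Heidelberg: Springer, 2014).

[26] Romain Tessera and Matthew C. H. Tointon, "A finitary structure theorem for vertex-transitive graphs of polynomial growth," *Combinatorica* **41** (2021), 263–298.

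[27] Wim Vervaat, "A relation between Brownian bridge and Brownian excursion," *Annals of Probability* **7** (1979), 143–149.
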